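\documentclass[final]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\disc}{\overline{\mathbb{D}}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\step}[1]{\par\smallskip\noindent\texttt{#1}\par}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}

\begin{document}
\title{Complete bounded special Lagrangians in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
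\begin{abstract}
For every $n\ge2$ we construct a complete special Lagrangian
$n$-fold which is properly embedded in the unit ball of $\C^n$, and a
complete special Lagrangian immersion of $\R^n$ with bounded image.
The case $n=3$ gives complete bounded associative submanifolds of
$\R^7$. Together with the known results on complex submanifolds, this
settles the existence question of Calabi and Yang in each of the five
classical calibrated geometries of Harvey and Lawson.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Results}
Let $\omega$ be the standard symplectic form of $\C^n$ and let
$\Omega=dz_1\wedge\dots\wedge dz_n$. An immersed real $n$-dimensional
submanifold is \textbf{special Lagrangian} if $\omega$ and $\im\Omega$
vanish on it. Suitably oriented, it is then calibrated by $\re\Omega$,
so each of its compact pieces has least area for its
boundary~\cite{HL}. An immersion is \textbf{complete} if the induced
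Riemannian metric is complete. We show that a special Lagrangian can
be complete without leaving a ball.

\begin{thm}[Complete special Lagrangians in the ball]\label{thm:main}
Let $n\ge2$ and let $\mathbb{B}$ be the open unit ball of $\C^n$.
\begin{enumerate}
\item There is a connected, complete, special Lagrangian $n$-fold
without boundary which is properly embedded in $\mathbb{B}$.
\item There is a complete, proper, special Lagrangian immersion
$\T^{n-2}\times\R^2\to\mathbb{B}$. In particular, there is a complete
special Lagrangian immersion of $\R^n$ with bounded image.
\end{enumerate}
\end{thm}

The other geometries studied in~\cite{HL} are those of complex
submanifolds, of associative $3$-folds and coassociative $4$-folds in
$\R^7$, and of Cayley $4$-folds in $\R^8$.

\begin{cor}[The five geometries]\label{cor:five}
In each of the complex (of positive dimension and codimension),
special Lagrangian ($n\ge2$), associative, coassociative and Cayley
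geometries, the open unit ball contains a complete, properly embedded,
calibrated submanifold. In particular, complete bounded
area-minimizing submanifolds exist in every dimension at least $2$.
\end{cor}

Our examples are invariant under a torus $\T^{n-2}$. The embedded ones
are diffeomorphic to $\T^{n-2}\times\Sigma$, and we do not control the
topology of the surface $\Sigma$.

\subsection{Relation to previous work}
The subject goes back to the following two questions.
\begin{description}
\item[(Q-Calabi)] Calabi~\cite{Calabi}. Must a complete minimal
hypersurface of Euclidean space be unbounded?
\item[(Q-Yang)] Yang~\cite{Yang}. Must a complete complex submanifold
of $\C^n$ of positive dimension be unbounded?
\end{description}
Nadirashvili~\cite{Nad} answered \textbf{(Q-Calabi)} in the negative
with an immersed disc in $\R^3$. Recent preprints give immersed
hypersurfaces in all higher dimensions~\cite{CalabiHyp} and an embedded
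surface in $\R^3$~\cite{Tori}. One cannot expect such hypersurfaces to
minimize area: in $\R^4$, for instance, complete two-sided stable
minimal hypersurfaces are flat~\cite{CL}.

Complex submanifolds do minimize area, and yet the answer to
\textbf{(Q-Yang)} is also negative. Jones~\cite{Jones} found complete
bounded holomorphic discs, Alarc\'on and L\'opez~\cite{AL} found
complete curves properly embedded in the ball of $\C^2$, and
Globevnik~\cite{Glob} treated all dimensions and codimensions. We refer
to the survey~\cite{Asurvey}, and to~\cite{Forst} for a related result
on superminimal surfaces. Yang's question makes sense for any
calibration, and we consider it in that form:
\begin{description}
\item[(Q-Calibrated)] Must a complete special Lagrangian, associative,
coassociative or Cayley submanifold of Euclidean space be unbounded?
\end{description}
We do not know where this version was first written down. Its
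even-dimensional cases reduce to \textbf{(Q-Yang)}. Complex surfaces
are coassociative and Cayley. Special Lagrangian surfaces in $\C^2$
are holomorphic curves for another orthogonal complex structure, and
their products are complete bounded special Lagrangians in $\C^{2k}$,
although for $k\ge2$ they are not proper in a ball. None of this
reaches the odd-dimensional cases, that is, associative $3$-folds and
special Lagrangians in $\C^3,\C^5,\dots$; to our knowledge no complete
bounded example was known in any of them, even immersed.
Theorem~\ref{thm:main} answers \textbf{(Q-Calibrated)} in the negative
in all these cases.

Several ideas in the proof are borrowed. Moving the boundary by
$\delta_k$ orthogonally to the position vector, with
$\sum\delta_k=\infty$ and $\sum\delta_k^2<\infty$, is the mechanism
of~\cite{Nad}. Alarc\'on and Forstneri\v c~\cite{AF} implemented it by
winding the boundary around small discs. Embeddedness is restored by
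smoothing double points, as in~\cite{AL}. The reduction of the special
Lagrangian equation by a torus is well known: see
Gross~\cite{Gross} and, for $n=3$, Joyce~\cite{Joyce}. The reduced
equation is a nonlinear Cauchy--Riemann system, to which the function
theory used for \textbf{(Q-Yang)} does not apply. We handle it by
writing the unknown map in coordinates adapted to a family of exact
solutions, following an idea of Coupet, Sukhov and Tumanov~\cite{CST}.

\subsection{Organization}
The proof has three layers.
\begin{description}
\item[Layer 1] Solutions of a nonlinear Cauchy--Riemann equation
persist when the coefficients are changed by a definite amount on a set
of small measure.
\item[Layer 2] A complete pseudoholomorphic curve in an ellipsoid of
$\R^4$, for a nearly constant almost complex structure.
\item[Layer 3] A complete special Lagrangian $n$-fold in the ball of
$\C^n$.
\end{description}
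The point of \textbf{Layer 1} (Sec.~\ref{sec:pert}) is that the
admissible amount is an absolute constant. In \textbf{Layer 2}
(Sec.~\ref{sec:curve}) the curves become very complicated as the
construction proceeds, but by Layer 1 this puts no restriction on the
next displacement $\delta_k$. We can therefore take $\delta_k$ of order
$1/k$. In \textbf{Layer 3} (Sec.~\ref{sec:slag}) we reduce near a torus
orbit which lies close to the boundary sphere. This makes the reduced
structure nearly constant.

\subsection{Notational conventions}
We identify $\R^4$ with $\C^2$ and write $i$ for its complex
structure. A \textbf{bordered surface} $M$ is a compact connected
Riemann surface with nonempty smooth boundary. Its complex structure is
$j$, and it carries a conformal metric, used only to define norms. For
$\alpha\in\Hom_\R(TM,\R^4)$ we put
\[
\alpha^{1,0}=\tfrac12(\alpha-i\alpha j),\qquad
\alpha^{0,1}=\tfrac12(\alpha+i\alpha j),
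\]
and $\partial u=(du)^{1,0}$, $\dbar u=(du)^{0,1}$. If $J$ is an almost
complex structure near $i$, the matrix $A=(I-Ji)^{-1}(I+Ji)$
anticommutes with $i$ and vanishes where $J=i$. We set
\begin{equation}\label{eq:Lambda}
\Lambda_x(\alpha)=\alpha^{0,1}+A(x)\alpha^{1,0}
=(I-J(x)i)^{-1}\bigl(\alpha+J(x)\alpha j\bigr).
\end{equation}
This is a $(0,1)$-form, and it vanishes exactly when $\alpha$ is
complex linear for $J(x)$. Thus $u$ is \textbf{$J$-holomorphic} if
$\Lambda_u(du)=0$.

The Cauchy transform inverts $\dbar$ on compactly supported forms in
the plane, and its $\partial$-derivative is bounded on $L^4$ by the
Calder\'on--Zygmund theorem. We fix an absolute constant $c_0\ge1$
which bounds this operator for every conformal metric within a factor
$2$ of a constant one, and we let
\begin{equation}\label{eq:kappa}
\kappa=\frac1{16c_0}.
\end{equation}
We use the following standard facts.
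\begin{description}
\item[(Reg)] $J$-holomorphic maps of class $W^{1,4}$ are smooth in the
interior. If $J_k\to J$ smoothly, $|A_k|\le\kappa$, and
$J_k$-holomorphic maps $u_k$ converge locally uniformly, then they
converge smoothly on compact subsets of the interior. Indeed, the
Calder\'on--Zygmund inequality applied to cut-offs of $u_k$ gives
local $W^{1,4}$ bounds, and \cite[Thms.~B.4.1, B.4.2]{MS} apply.
\item[(UC)] Let $J(z)^2=-I$, with $J(z)$ and $C(z)$ smooth. A
distributional solution of
$\partial_1\xi+J(z)\partial_2\xi+C(z)\xi=0$ on a connected planar
domain is smooth, and if it vanishes on a nonempty open set it
vanishes identically. This follows from elliptic regularity and the
similarity principle \cite[Thm.~2.3.5]{MS}.
\end{description}
Recall also that $W^{1,4}(M)\subset C^{0,1/2}(M)$. Finally, for an
immersion $u$ and a function $\rho$ on $\R^4$, we write
$|\nabla^u\rho|$ for the length of the gradient of $\rho\circ u$ in
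the metric induced by $u$.

\section{Perturbation of curves in $\R^4$}\label{sec:pert}
In this section and the next, $\rho$ is a positive definite real
quadratic form on $\R^4$ and
\[
B=\{\rho<1\},\qquad W=\{x:\dist(x,B)\le3\}.
\]
We are given almost complex structures $J_s$ on a neighbourhood of
$W$, defined for $s$ near $0$, smooth in $(s,x)$, with $J_0=i$. We let
$J=J_s$, where $s$ is so small that
\begin{equation}\label{eq:small}
|A|\le\kappa/2\quad\text{on }W
\end{equation}
and $\rho$ is $J$-plurisubharmonic on $W$. The latter means that
$\rho\circ u$ is subharmonic for every $J$-holomorphic map $u$ into
$W$. It holds for small $s$ because the Levi form of $\rho$ is positive
definite for $s=0$ and depends continuously on the $1$-jet of $J$. One
more smallness condition is imposed in
Construction~\ref{constr:discs}, after which $s$ stays fixed.

For a smooth map $u:M\to\Int W$ we define
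\[
D_u\xi=\dbar\xi+A(u)\partial\xi+(dA(u)\xi)\,\partial u,
\]
the linearization of $y\mapsto\Lambda_y(dy)$ at $u$. It takes
$\R^4$-valued functions to $(0,1)$-forms. By~\eqref{eq:Lambda}, both
$D_u$ and its formal adjoint locally have the form in \textbf{(UC)},
up to invertible matrix factors. We regard $M$ as a domain in the
interior of a larger bordered surface $M^+$, to which $u$ is extended
smoothly.

\begin{lem}[A right inverse]\label{lem:inverse}
Let $u:M\to\Int W$ be smooth, let $Z\subset\Int M$ be finite, and let
$X_Z=\{\xi\in W^{1,4}(M,\R^4):\xi|_Z=0\}$. Then $D_u:X_Z\to L^4$ has
a bounded right inverse $Q$ such that the operator $g\mapsto d(Qg)$ on
$L^4$ is the sum of an operator of norm at most $4c_0$ and a compact
operator.
\end{lem}
\begin{proof}
\step{Step 1: A parametrix.}
Cover $M$ by finitely many holomorphic charts $V_l$ of $M^+$, in each
of which the metric is within a factor $2$ of a constant one. Let
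$T_l$ be the Cauchy transform in $V_l$. Choose smooth
$\varphi_l\ge0$, compactly supported in $V_l$, with
$\sum\varphi_l^4=1$ on $M$. Extend $g\in L^4(M)$ by zero and set
\[
Tg=\sum_l\varphi_l^3\,T_l(\varphi_lg),\qquad
Hg=\sum_l\varphi_l^3\,\partial T_l(\varphi_lg).
\]
By H\"older's inequality,
$|Hg|^4\le\sum_l\mathbf 1_{V_l}|\partial T_l(\varphi_lg)|^4$, and so
$\|H\|\le c_0$. The terms of $dTg$ in which the derivative falls on
$\varphi_l^3$ are compact in $g$. Thus, modulo compact operators,
$dT=I+H$ and $D_uT=I+A(u)H$.

By~\eqref{eq:small}, $I+A(u)H$ has an inverse of norm at most $2$. Let
$Q_0$ be $T(I+A(u)H)^{-1}$, corrected by an operator of finite rank so
as to take values in $X_Z$. Then $D_uQ_0-I$ is compact, and modulo
compact operators $dQ_0$ has norm at most $2(1+c_0)\le4c_0$.

\step{Step 2: Surjectivity.}
As $D_uQ_0$ is Fredholm, $D_uX_Z$ is closed. Let $\eta\in L^{4/3}$
annihilate it, and extend $\eta$ by zero to $M^+$. Then
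$D_u^*\eta=0$ on the connected surface $\Int M^+\setminus Z$, and
$\eta=0$ by \textbf{(UC)}. Hence $D_u:X_Z\to L^4$ is onto.

Since $D_uQ_0$ has index zero, we can now choose $F:L^4\to X_Z$ of
finite rank such that $D_u(Q_0+F)$ is invertible. Its inverse is the
identity plus a compact operator, so
$Q=(Q_0+F)\bigl(D_u(Q_0+F)\bigr)^{-1}$ has the required properties.
\end{proof}

\begin{lem}[Concentrated perturbations]\label{lem:pert}
Let $u:M\to B$ be smooth and $J$-holomorphic, let $Z\subset\Int M$ be
finite, and let
\[
\Bcal=\{y\in u+X_Z:\ \|y-u\|_{W^{1,4}}\le1,\ \|y-u\|_\infty\le1\}.
\]
For $\nu\in\mathbb N$ and $y\in\Bcal$, let $P_\nu[y]$ be a bounded
measurable field of real linear maps from $\R^4$-valued $1$-forms to
$(0,1)$-forms, and let $G_\nu[y]$ be a $(0,1)$-form of class $L^4$.
Assume that:
\begin{enumerate}
\item for each $\nu$, the maps $y\mapsto P_\nu[y]\in L^\infty$ and
$y\mapsto G_\nu[y]\in L^4$ are continuous for uniform convergence in
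$\Bcal$;
\item $|P_\nu[y]|\le m_\nu\le\kappa$ pointwise, for measurable
functions $m_\nu$ independent of $y$;
\item $e_\nu=\|m_\nu\|_4+\sup_{y\in\Bcal}\|G_\nu[y]\|_4$ tends to $0$.
\end{enumerate}
Then for all large $\nu$ there is a solution $y=y_\nu\in\Bcal$ of
\begin{equation}\label{eq:pert}
\Lambda_y(dy)+P_\nu[y]\,dy+G_\nu[y]=0
\end{equation}
with $\|y_\nu-u\|_{W^{1,4}}\le Ce_\nu$, where $C$ does not depend on
$\nu$.
\end{lem}
\begin{proof}
The functions $m_\nu$ are bounded and tend to $0$ in measure. Hence
$m_\nu h\to0$ in $L^4$ for each $h\in L^4$, uniformly for $h$ in a
compact set. By Lemma~\ref{lem:inverse} and~\eqref{eq:kappa}, for
large $\nu$ we get
\begin{equation}\label{eq:third}
\|m_\nu\,d(Qg)\|_4\le\bigl(4c_0\kappa+o(1)\bigr)\|g\|_4
\le\tfrac13\|g\|_4\quad\text{for all }g.
\end{equation}
Write $\Lambda_{u+\xi}(du+d\xi)=D_u\xi+\mathcal R(\xi)$, so that
$\|\mathcal R(\xi)\|_4\le C\|\xi\|_{W^{1,4}}^2$ for small $\xi$. With
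$y=u+Qg$, equation~\eqref{eq:pert} says that $g$ is a fixed point of
\[
\mathcal F(g)=-\mathcal R(Qg)-P_\nu[y]\bigl(du+d(Qg)\bigr)-G_\nu[y].
\]
By~\eqref{eq:third}, for small $g$,
\[
\|\mathcal F(g)\|_4\le C'\|g\|_4^2+\tfrac13\|g\|_4+C'e_\nu,
\]
with $C'$ independent of $\nu$. So for large $\nu$ the map
$\mathcal F$ is defined on the closed ball of radius $3C'e_\nu$ and
takes it into itself.

This ball is convex, and it is compact and metrizable in the weak
topology. If $g_l\to g$ weakly in it, the corresponding maps satisfy
$y_l\to y$ uniformly and $dy_l\to dy$ weakly. The expression for
$\mathcal F$ is affine in $dy$, with coefficients that are continuous
under uniform convergence of $y$. Therefore
$\mathcal F(g_l)\to\mathcal F(g)$ weakly, and the Schauder--Tychonoff
theorem gives a fixed point.
\end{proof}

The next lemma is a routine transversality statement; compare
\cite{ST} for discs.

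\begin{lem}[General position]\label{lem:generic}
Let $u:M\to\Int W$ be smooth and $J$-holomorphic, and let
$M_0\subset\Int M$ be compact. Then $u$ is a $C^1(M)$-limit of
$J$-holomorphic maps which, on $M_0$, are immersions whose only
multiple points are finitely many transverse double points.
\end{lem}
\begin{proof}
The operator $D_u:W^{3,4}(M)\to W^{2,4}(M)$ has a bounded right
inverse: extend the data to $M^+$, apply Lemma~\ref{lem:inverse}
there, and use interior regularity. So the $J$-holomorphic maps near
$u$ form a Banach submanifold of $W^{3,4}\subset C^2$, with tangent
space $\ker D_u$ at $u$.

Let $p_1,\dots,p_q\in\Int M$ be distinct. We claim that the vectors
$\xi(p_l)$ and the forms $\partial\xi(p_l)$ can be prescribed
arbitrarily with $\xi\in\ker D_u$. Let $\sigma$ be a linear functional
of these data which vanishes on $\ker D_u$. Then
$\sigma=\eta\circ D_u$ with $\eta\in W^{2,4}(M)^*$. Regard $\eta$ as a
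distribution on $M^+$ supported in $M$. By \textbf{(UC)} it is
supported in $\{p_1,\dots,p_q\}$. The elliptic operator $D_u^*$ raises
the order of a nonzero distribution with finite support by one, and
$\sigma$ has order at most one. Thus
$\sigma(\xi)=\sum_l\langle\eta_l,D_u\xi(p_l)\rangle$ for some
$\eta_l$. Testing on functions with $\xi(p_l)=0$,
$\partial\xi(p_l)=0$ and $\dbar\xi(p_l)$ arbitrary gives $\eta_l=0$.
This proves the claim.

By the claim and compactness, $u$ belongs to a finite dimensional
family $u_b$ of solutions such that $(b,p)\mapsto\partial u_b(p)$ is
transverse to the zero section for $p$ near $M_0$. The zero section
has real codimension $4>2$, so by Sard's theorem almost every $u_b$
has $\partial u_b\ne0$ on $M_0$. Being $J$-holomorphic, it is an
immersion there.

Replace $u$ by such a map, shrinking $M$ slightly if necessary to keep
it smooth up to the boundary. For all $C^1$-close maps, distinct
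points of $M_0$ with the same image are a definite distance apart. We
apply the same argument, on compact sets of pairs and triples of
separated points, to
\[
u_b(p)-u_b(p')\in\R^4
\quad\text{and}\quad
\bigl(u_b(p)-u_b(p'),\,u_b(p)-u_b(p'')\bigr)\in\R^8.
\]
For almost every $b$ the double points are transverse, hence finite in
number, and there are no triple points because $6<8$. The shrinking of
$M$ can be avoided by working in $W^{k,4}$ for all $k$; below we only
use the approximation on compact subsets of $\Int M$, for which it is
harmless.
\end{proof}

\section{Complete curve in $\R^4$}\label{sec:curve}

\begin{constr}[A family of exact discs]\label{constr:discs}
Let $T$ be a bounded right inverse of
$\dbar:C^{2,1/2}(\disc)\to C^{1,1/2}(\disc)$. Subtracting complex
affine maps, we arrange that $Tg$ and its derivative in the real
direction vanish at $0$. For $\dist(x,B)\le1$ and $|v|=1$ consider the
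equation
\[
\phi+T\bigl(A_s(\phi)\partial\phi\bigr)=x+av
\]
for a map $\phi$ of the variable $a\in\disc$. Since $A_0=0$, the
implicit function theorem gives, for small $s$, a solution
$\phi=\Phi(x,v,\cdot)$ depending smoothly on the parameters. The map
$\Phi$ is of class $C^2$ and tends to $x+av$ in $C^2$ as $s\to0$. It
is $J$-holomorphic in $a$, it satisfies $\Phi(x,v,0)=x$, and its
differential in $a$ at $a=0$ sends $1$ to $v$ and $i$ to $J(x)v$.
Subscripts will denote partial differentials. From $\Phi(x,v,0)=x$ we
get
\begin{equation}\label{eq:Phi}
|\Phi-x|+|\Phi_x-I|+|\Phi_v|\le C|a|.
\end{equation}

We call $(x,v)$ \textbf{tangential} if $v$ and $J(x)v$ lie in
$\ker d\rho_x$. In that case the function
$f_{x,v}(a)=\rho(\Phi(x,v,a))-\rho(x)$ vanishes to first order at $0$.
As $s\to0$, its Hessian tends uniformly to the quadratic form
$b\mapsto2\rho(bv)$. We now fix $s$ so small that $\Phi$ takes values
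in $\Int W$, that $|\Phi_ab|\ge|b|/2$ for $b\in\C$, and that for all
tangential pairs
\begin{equation}\label{eq:pyth}
c_1|a|^2\le f_{x,v}(a)\le c_2|a|^2,\qquad|df_{x,v}(a)|\le c_2|a|,
\end{equation}
with $c_1,c_2>0$ depending only on $\rho$.
\end{constr}

\begin{defn}[Levels]
A \textbf{curve of level} $r\in(0,1)$ is a smooth $J$-holomorphic
immersion $u:M\to B$ of a bordered surface, with $\rho\circ u=r$ on
$\partial M$ and $\rho\circ u<r$ on $\Int M$. The \textbf{level} of a
point $p\in M$ is $\rho(u(p))$. The curve is \textbf{nodal} if its
only multiple points are finitely many transverse double points in the
interior.
\end{defn}

\begin{lem}[Pushing the boundary]\label{lem:push}
There are $\delta_*,C_*>0$, depending only on $J$ and $\rho$, with the
following property. Let $u:M\to B$ be a curve of level $r$, let
$0<\delta\le\delta_*$ with $r+3\delta^2<1$, let $K\subset\Int M$ be
compact and connected, and let $\varepsilon>0$. Then there is a nodal
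curve $u':M'\to B$ of level $r'\in(r+2\delta^2,r+3\delta^2)$, with
$K\subset\Int M'$ and $M'\subset M$, such that:
\begin{enumerate}
\item $\|u'-u\|_{C^1(K)}<\varepsilon$;
\item $\rho\circ u'>\rho\circ u-\varepsilon$ on $M'$;
\item $|\nabla^{u'}\rho|<C_*\delta$ at all points with level in
$[r+\delta^2,r+2\delta^2]$;
\item if $M$ is a disc, so is $M'$.
\end{enumerate}
\end{lem}
\begin{proof}
\step{Step 1: The equation for the centres of the discs.}
Choose disjoint collars of the boundary circles on which $u\ne0$. On
each take a holomorphic coordinate $z$ with $|z|\le1$ and $|z|=1$ on
$\partial M$. For $x\ne0$ the space $\ker d\rho_x\cap J\ker d\rho_x$
is a $J$-complex line, and complex line bundles over an annulus are
trivial. So on the collars there is a smooth unit vector field $v$
such that $(u,v)$ is tangential. Let $\chi:M\to[0,1]$ be smooth,
supported in the collars, and equal to $1$ near $\partial M$. Put
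\[
\lambda=4\delta/\sqrt{c_1},\qquad a_N=\lambda\chi z^N.
\]
Take $Z=\emptyset$. For $y\in\Bcal$ define $U=\Phi(y,v,a_N)$ on the
collars and $U=y$ elsewhere. On the collars,
\[
dU=\Phi_x\,dy+\Phi_v\,dv+\Phi_a(\lambda z^Nd\chi)
+\Phi_a\bigl(\lambda\chi\,d(z^N)\bigr).
\]
The last term is the only one that is large with $N$. Whatever $y$ is,
this term is complex linear for $J(U)$, so $\Lambda_U$ annihilates it.
Hence the equation $\Lambda_U(dU)=0$ has the form~\eqref{eq:pert},
with
\begin{align*}
P_N[y]\alpha&=\Lambda_U(\Phi_x\alpha)-\Lambda_y(\alpha),\\
G_N[y]&=\Lambda_U\bigl(\Phi_v\,dv+\Phi_a(\lambda z^Nd\chi)\bigr)
\end{align*}
on the collars, and $P_N=0$, $G_N=0$ elsewhere.

By~\eqref{eq:Phi} we have $|P_N[y]|\le C_1|a_N|$, where $C_1$ depends
only on $J$ and $\Phi$, and $|G_N[y]|\le C(v,\chi)|z|^N$. Choose
$\delta_*$ so that $\lambda\le\min(1,\kappa/C_1)$ whenever
$\delta\le\delta_*$. Then Lemma~\ref{lem:pert} applies with
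$m_N=C_1|a_N|$. We obtain $y_N\to u$ uniformly such that the
corresponding maps $U_N$ are $J$-holomorphic. By \textbf{(Reg)},
$U_N\to u$ smoothly on compact subsets of $\Int M$. Moreover,
\begin{equation}\label{eq:levels}
\rho\circ U_N=\rho\circ u+f_{u,v}(a_N)+o(1)
\end{equation}
uniformly on $M$, where the middle term is $0$ off the collars.
By~\eqref{eq:pyth} we get $\rho\circ U_N\ge\rho\circ u-o(1)$ on $M$,
and $\rho\circ U_N\ge r+15\delta^2$ on $\partial M$ for large $N$.

\step{Step 2: The new part is almost tangent to the level sets.}
Let $C_*=1+4c_2/\sqrt{c_1}$. We claim that, for large $N$, at each
point where
\begin{equation}\label{eq:range}
r+\delta^2/2\le\rho\circ U_N\le r+3\delta^2
\end{equation}
the map $U_N$ is an immersion and $|\nabla^{U_N}\rho|<C_*\delta$.

Suppose that this fails at points $p_N$ along a subsequence.
By~\eqref{eq:levels} and~\eqref{eq:pyth}, $|a_N(p_N)|$ is bounded away
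from $0$. Thus $p_N$ approaches $\partial M$, and
$\rho(u(p_N))\to r$. The same two formulas then give
$c_1|a_N(p_N)|^2\le4\delta^2$ for large $N$, that is,
$|z(p_N)|^N\le1/2$. Pass to a subsequence along which $p_N$ converges
and $(u,v,a_N)(p_N)\to(x_0,v_0,a_0)$. The pair $(x_0,v_0)$ is
tangential and $0<|a_0|\le\lambda/2$.

For $\tau\in\C$ with $|\tau|<1/2$, the points $z(p_N)e^{\tau/N}$ lie
in $\Int M$, and
\[
U_N\bigl(z(p_N)e^{\tau/N}\bigr)\longrightarrow\Phi(x_0,v_0,a_0e^\tau)
\]
uniformly. By \textbf{(Reg)} the convergence is $C^1$ near $\tau=0$.
The limit is an immersion. By~\eqref{eq:pyth}, the gradient of $\rho$
along it at $\tau=0$ has length at most
$2c_2|a_0|\le c_2\lambda<C_*\delta$. This is a contradiction.

\step{Step 3: Cutting.}
Fix a large $N$. By removing thin collars from $M$, choose bordered
surfaces $M_0\subset\Int M_1$ and $M_1\subset\Int M$ such that
$\Int M_0$ contains $K$ and the set
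$\{\rho\circ U_N\le r+3\delta^2\}$. Apply Lemma~\ref{lem:generic} to
$U_N|_{M_1}$ and $M_0$, and call the resulting map $u'$. If $N$ is
large and the approximation on $M_0$ is close enough, then (1)--(3)
hold on $M_0$. Also $\rho\circ u'<r$ on $K$, and
$\rho\circ u'>r+3\delta^2$ on $\partial M_0$.

Choose a regular value $r'\in(r+2\delta^2,r+3\delta^2)$ of
$\rho\circ u'$ which is not the level of a double point. Let $M'$ be
the component of $\{p\in M_0:\rho(u'(p))\le r'\}$ that contains $K$.
Since $\rho\circ u'$ is subharmonic, every component of
$M_0\setminus M'$ meets $\partial M_0$. This gives (4).
\end{proof}

Next we remove the double points. Gluing results of this kind are well
known, see \cite[Ch.~10]{MS} and~\cite{Sik}. The version that we need
follows quickly from Lemma~\ref{lem:pert}.

\begin{constr}[The surfaces $M_t$]\label{constr:necks}
Let $u:M\to B$ be a nodal curve and let $Z\subset\Int M$ be the
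preimage of its double points. For each double point
$c=u(p_1)=u(p_2)$ choose holomorphic coordinates $z_1,z_2$ centred at
$p_1,p_2$. We require all the discs $\{|z_l|\le1\}$ to be disjoint, to
lie in $\Int M$, and to be mapped by $u$ within distance $1/4$ of the
corresponding point $c$.

For $0<t<1/16$ remove the discs $\{|z_l|\le t\}$, and identify the two
annuli $\{t<|z_l|<1\}$ of each double point by $z_1z_2=t$. The result
is a bordered surface $M_t$ with one \textbf{neck} for each double
point. Each point of $M_t$ has a representative in
$M\setminus\bigcup\{|z_l|<\sqrt t\}$, and we use these representatives
to compare maps on $M_t$ with maps on $M$.
\end{constr}

\begin{lem}[Smoothing the double points]\label{lem:smooth}
Along a sequence $t\searrow0$ there are $J$-holomorphic maps
$U_t:M_t\to\R^4$ with $\sup|U_t-u|\to0$. They converge to $u$ smoothly
on compact subsets of $\Int M\setminus Z$. For each compact
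$M_0\subset\Int M$ and all small $t$, the map $U_t$ is an injective
immersion on the set of points of $M_t$ represented in $M_0$.
\end{lem}
\begin{proof}
We describe one neck; all necks are treated simultaneously.

\step{Step 1: Existence.}
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/4]$ and
to $0$ on $[1/2,\infty)$. On the neck put $\chi_l=\chi(|z_l|)$. For
$y\in\Bcal$ let $y_l$ be the restriction of $y$ to the $l$-th disc,
so that
\begin{equation}\label{eq:holder}
|y_l(z_l)-c|\le C|z_l|^{1/2}.
\end{equation}
Define $U=y$ off the necks, and on the neck
\[
U=c+\chi_2\,\bigl(y_1(z_1)-c\bigr)+\chi_1\,\bigl(y_2(z_2)-c\bigr).
\]
The two definitions agree near the ends of the neck, and $U$ takes
values in $W$. We impose on $y$ the following equation on $M$:
\begin{equation}\label{eq:split}
\begin{aligned}
\Lambda_U\bigl(dy_1+(y_2-c)\,d\chi_1\bigr)&=0
&&\text{on }\{t<|z_1|<1\},\\
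\Lambda_U\bigl(dy_2+(y_1-c)\,d\chi_2\bigr)&=0
&&\text{on }\{t<|z_2|<1\},\\
\Lambda_y(dy)&=0&&\text{elsewhere}.
\end{aligned}
\end{equation}
In the first line $y_2$ is evaluated at $t/z_1$, and in the second
$y_1$ is evaluated at $t/z_2$. We have $\chi_2=1$ on the support of
$d\chi_1$, and vice versa. So $\chi_2$ times the first line plus
$\chi_1$ times the second gives $\Lambda_U(dU)=0$ on the neck.

The system~\eqref{eq:split} has the form~\eqref{eq:pert}. On the first
annulus,
\[
P_t[y]\alpha=\bigl(A(U)-A(y_1)\bigr)\alpha^{1,0},\qquad
G_t[y]=\Lambda_U\bigl((y_2-c)\,d\chi_1\bigr),
\]
and symmetrically on the second. Since $\chi_2\ne1$ only where
$|z_2|\ge1/4$, estimate~\eqref{eq:holder} gives
$|U-y_1|\le C|z_2|^{1/2}$. Together with~\eqref{eq:small} this yields
\[
|P_t[y]|\le\min\bigl(\kappa,\,C(t/|z_1|)^{1/2}\bigr),\qquad
|G_t[y]|\le Ct^{1/2}.
\]
Lemma~\ref{lem:pert} therefore provides solutions $y^t\in\Bcal$ with
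\begin{equation}\label{eq:rate}
\|y^t-u\|_{W^{1,4}}\le Ct^{1/2}\bigl(\log(1/t)\bigr)^{1/4}
=o(t^{1/4}).
\end{equation}
Let $U_t$ be the corresponding maps. Where $|z_1|\ge\sqrt t$ we have
$|U_t-y^t_1|\le Ct^{1/4}$, and likewise on the other disc. Hence
$\sup|U_t-u|\to0$. The smooth convergence follows from \textbf{(Reg)}.

\step{Step 2: The shape of the neck.}
Write $z=(z_1,z_2)$ and $|z|=\max(|z_1|,|z_2|)$, so that
$|z|\ge\sqrt t$ on the neck. By transversality,
$L(z)=du(p_1)z_1+du(p_2)z_2$ is a real linear isomorphism
$\C^2\to\R^4$. As $y^t=u$ on $Z$, estimate~\eqref{eq:rate} gives
\[
|(y^t-u)(z_l)|\le o(t^{1/4})\,|z|^{1/2}\le o(1)\,|z|.
\]
Thus, on the part of the neck where $|z|\le1/4$,
\begin{equation}\label{eq:neck}
|U_t-c-L(z)|\le C|z|^2+o(1)\,|z|,
\end{equation}
where $o(1)\to0$ uniformly as $t\to0$.

\step{Step 3: Embeddedness.}
Suppose that, for a sequence $t\to0$, there are points $q_t,q_t'$
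represented in $M_0$ such that either $q_t\ne q'_t$ and
$U_t(q_t)=U_t(q'_t)$, or $q_t=q'_t$ is a critical point of $U_t$. We
may assume that their representatives converge to $q,q'\in M_0$. Then
$u(q)=u(q')$. If $q\notin Z$, it follows that $q=q'$. This contradicts
the $C^1$-convergence of $U_t$ to an immersion near $q$.

Otherwise both points lie in the same neck, with coordinates
$z^t,z'^t\to0$. Put $\sigma_t=|z^t|$. By~\eqref{eq:neck}, $|z'^t|$ is
comparable to $\sigma_t$, and then $z^t-z'^t=o(\sigma_t)$. Passing to
a subsequence and exchanging the indices if necessary, we may assume
that
\[
z_1^t/\sigma_t\to w_0,\quad|w_0|=1,\qquad
t/\sigma_t^2\to\tau\in[0,1].
\]
Use $w=z_1/\sigma_t$ as a coordinate near $w_0$. The maps
$(U_t-c)/\sigma_t$ are holomorphic for the structures
$J(c+\sigma_t\,\cdot)$, and by~\eqref{eq:neck} they converge uniformly
near $w_0$ to the immersion $w\mapsto L(w,\tau/w)$. By \textbf{(Reg)}
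they converge in $C^1$. So for small $t$ they are injective immersions
on a fixed neighbourhood of $w_0$. This neighbourhood contains $q_t$
and $q'_t$, which is a contradiction.
\end{proof}

\begin{lem}[The inductive step]\label{lem:step}
Let $u$, $r$, $\delta$, $K$, $\varepsilon$ be as in
Lemma~\ref{lem:push}. Let $\ell<r$, and assume that
$\rho\circ u>\ell$ on $M\setminus\Int K$. Then there is a curve
$\hat u:\hat M\to B$ of level $\hat r\in(r+2\delta^2,r+3\delta^2)$,
where $\Int\hat M$ contains a biholomorphic copy of a neighbourhood of
$K$, such that:
\begin{enumerate}
\item $\|\hat u-u\|_{C^1(K)}<\varepsilon$;
\item $\rho\circ\hat u>\ell$ on $\hat M\setminus\Int K$;
\item there is a compact set $E\subset[r+\delta^2,r+2\delta^2]$ of
measure at least $\delta^2/2$ such that
$|\nabla^{\hat u}\rho|<C_*\delta$ at all points with level in $E$.
\end{enumerate}
If $M$ is a disc, $\hat M$ can be chosen to be a disc. Alternatively,
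if $u$ is an embedding, $\hat u$ can be chosen to be an embedding.
\end{lem}
\begin{proof}
Except for the last sentence, this is Lemma~\ref{lem:push} with a
small value of $\varepsilon$. Assume now that $u$ is an embedding.
Choose $\ell'$ with $\max_K\rho\circ u<\ell'<r$, and a bordered
surface $K'\subset\Int M$ containing $\{\rho\circ u\le\ell'\}$. Apply
Lemma~\ref{lem:push} with $K'$ in place of $K$, obtaining a nodal
curve $u':M'\to B$ of level $r'$. If the approximation is close
enough, $u'$ satisfies (1) and (2) and is injective on $K'$. Moreover,
its levels on $M'\setminus K'$ exceed its levels on $K$. So the
preimage $Z$ of its double points is disjoint from $K$.

Let $E$ be $[r+\delta^2,r+2\delta^2]$ with small open intervals around
the levels of the double points removed. Fix
$r''\in(r+2\delta^2,r')$, and apply Lemma~\ref{lem:smooth} to $u'$. By
uniform convergence, for small $t$ the set $\{\rho\circ U_t\le r''\}$
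is represented in a fixed compact subset of $\Int M'$. Hence $U_t$ is
an injective immersion on it. Likewise the points with
$\rho\circ U_t\in E$ lie in an arbitrarily small neighbourhood of the
compact set $(\rho\circ u')^{-1}(E)\subset\Int M'\setminus Z$. There,
and on $K$, the convergence is smooth. So $U_t$ satisfies (1)--(3) for
small $t$.

Choose a regular value $\hat r\in(r+2\delta^2,r'')$ of
$\rho\circ U_t$, and let $\hat u$ be the restriction of $U_t$ to the
component of $\{\rho\circ U_t\le\hat r\}$ that contains $K$.
\end{proof}

\begin{thm}[Complete curves in $B$]\label{thm:curve}
For all sufficiently small $s$ there are a complete proper
$J_s$-holomorphic embedding $\Sigma\to B$ of a connected open Riemann
surface, and a complete proper $J_s$-holomorphic immersion
$\Sigma'\to B$ with $\Sigma'$ diffeomorphic to $\R^2$.
\end{thm}
\begin{proof}
The two constructions differ only in which alternative of
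Lemma~\ref{lem:step} is used throughout.

\step{Step 1: The induction.}
Let $u_0:M_0\to B$ be the part of a disc $\Phi(0,v,\cdot)$ on which
$\rho\le r_0$. For small $r_0$ this is an embedded disc and a curve of
level $r_0$. Let $\gamma=\min(\delta_*,1/3)$. Given a curve
$u_k:M_k\to B$ of level $r_k$, we set
\[
\delta_k=\gamma(1-r_k),
\]
so that $r_k+3\delta_k^2<1$. We obtain $u_{k+1}$ and a set $E_k$ from
Lemma~\ref{lem:step}, applied with $\delta_k$ and with the following
choices of $\ell_k$, $K_k$ and $\varepsilon_k$. Conditions involving
the index $k-1$ are omitted for $k=0$.

Choose $\ell_k$ with $r_{k-1}+2\delta_{k-1}^2<\ell_k<r_k$. Let $K_k$
be $M_k$ minus an open collar, so thin that $\Int K_k$ contains
$K_{k-1}$ and $\{\rho\circ u_k\le\ell_k\}$. The map $u=u_k|_{K_k}$ has
the following properties:
\begin{description}
\item[(a$_k$)] $u$ is an immersion of $K_k$ into $B$, and an embedding
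in the first alternative;
\item[(b$_k$)] $\rho\circ u>\ell_{k-1}$ on $K_k\setminus\Int K_{k-1}$;
\item[(c$_k$)] $|\nabla^u\rho|<C_*\delta_{k-1}$ at the points of $K_k$
with level in $E_{k-1}$.
\end{description}
These properties are open in $C^1(K_k)$. Choose
$\varepsilon_k\le\varepsilon_{k-1}/2$ so that they hold for every map
within $2\varepsilon_k$ of $u_k$ in $C^1(K_k)$.

\step{Step 2: The sizes of the displacements.}
The numbers $d_k=1-r_k$ satisfy
\[
d_k-3\gamma^2d_k^2<d_{k+1}<d_k-2\gamma^2d_k^2.
\]
The right inequality gives $d_k\searrow0$, and hence
$\ell_k\nearrow1$. The left inequality gives
$1/d_{k+1}\le1/d_k+1$. Therefore
\begin{equation}\label{eq:diverge}
\sum_k\delta_k\ge\sum_k\frac{\gamma}{k+1/d_0}=\infty.
\end{equation}

\step{Step 3: The limit.}
The increasing union $\Sigma=\bigcup_kK_k$ is a connected open Riemann
surface. In the second alternative all the $K_k$ are discs, so the
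union is diffeomorphic to $\R^2$. The maps $u_k$ converge in $C^1$ on
compact sets to a $J$-holomorphic map $u$, which is smooth by
\textbf{(Reg)}. It satisfies (a$_k$), (b$_k$) and (c$_k$) for every
$k$. By the properties (b), $\rho\circ u>\ell_k$ outside $K_k$, so
$u:\Sigma\to B$ is proper. By the properties (a) it is an immersion.
In the first alternative it is also injective, and hence an embedding.

Since $\max E_k<\ell_{k+1}$, every point of $\Sigma$ with level in
$E_k$ lies in $K_{k+1}$. By (c$_{k+1}$), we have
$|\nabla^u\rho|<C_*\delta_k$ at all such points. Along a divergent path
in $\Sigma$ the level tends to $1$, so for all large $k$ it takes every
value in $E_k$. The part of the path with level in $E_k$ then has
length at least
\[
\frac{|E_k|}{C_*\delta_k}\ge\frac{\delta_k}{2C_*}.
\]
The sets $E_k\subset(r_k,r_{k+1})$ are disjoint, so the path has
infinite length by~\eqref{eq:diverge}. Thus $u$ is complete.
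\end{proof}

\section{Special Lagrangian $n$-fold in $\C^n$}\label{sec:slag}
Let $m=n-2$. We write points of $\R^4$ as $(\zeta,\eta)$, with
$\zeta=x_1+iy_1$ and $\eta=x_2+iy_2$, and we put
\[
\omega_0=dx_1\wedge dy_1+dx_2\wedge dy_2,\qquad
\rho=(m+1)|\zeta|^2+|\eta|^2.
\]

\begin{constr}[Reduction by $\T^m$]\label{constr:reduce}
\step{Step 1: A level set of the moment map.}
For $R>0$ let $b=(R^2+|\zeta|^2)^{1/2}$, and define
$\Psi:\T^m\times\R^4\to\C^n$ by
\[
\Psi(\theta,\zeta,\eta)=\bigl(be^{i\theta_1},\dots,be^{i\theta_m},\,
(-i)^me^{-i(\theta_1+\dots+\theta_m)}\zeta,\ \eta\bigr).
\]
Since $b>0$, this is a smooth embedding. It satisfies
\begin{equation}\label{eq:norm}
|\Psi|^2=mR^2+\rho.
\end{equation}
The first $m$ coordinates contribute
$\frac12d|\zeta|^2\wedge\sum_ld\theta_l$ to $\Psi^*\omega$. The next
one contributes
$dx_1\wedge dy_1-\frac12d|\zeta|^2\wedge\sum_ld\theta_l$. Hence
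\begin{equation}\label{eq:omega}
\Psi^*\omega=\omega_0.
\end{equation}
Where $z_1\cdots z_m\ne0$ we have
\[
\Omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_m}{z_m}\wedge
d(z_1\cdots z_{m+1})\wedge dz_n.
\]
Under $\Psi$, the form $dz_l/z_l$ pulls back to
$i\,d\theta_l+d\log b$, and the function $z_1\cdots z_{m+1}$ pulls
back to $(-i)^mb^m\zeta$. Let $u:\Sigma\to\R^4$ be an immersed surface
and let $\Psi_u(\theta,p)=\Psi(\theta,u(p))$. Every term of
$\Psi_u^*\Omega$ that contains $d\log b$ contains a $3$-form on
$\Sigma$, and so vanishes. Therefore
\begin{equation}\label{eq:Omega}
\Psi_u^*\im\Omega
=R^m\,d\theta_1\wedge\dots\wedge d\theta_m\wedge u^*\beta_s,
\end{equation}
where $s=R^{-2}$ and
\[
\beta_s=\im(dw_s\wedge d\eta),\qquad
w_s=(1+s|\zeta|^2)^{m/2}\zeta.
\]

\step{Step 2: The almost complex structure.}
For $s$ near $0$, the Jacobian determinant of $\zeta\mapsto w_s$ is
positive on a neighbourhood of $W$. Call it $\mu_s^2$, with
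$\mu_s>0$. Each term of $\beta_s$ has one differential from the
$\zeta$-plane and one from the $\eta$-plane, and a direct computation
gives
\[
\omega_0\wedge\beta_s=0,\qquad
\beta_s\wedge\beta_s=\mu_s^2\,\omega_0\wedge\omega_0.
\]
So the form $\Theta_s=\mu_s\omega_0+i\beta_s$ satisfies
$\Theta_s\wedge\Theta_s=0$ and
$\Theta_s\wedge\overline{\Theta_s}\ne0$. At each point it is thus the
product of two complex covectors which, together with their
conjugates, form a basis. It follows that there is a unique almost
complex structure $J_s$ for which $\Theta_s$ has type $(2,0)$, and
that $J_s$ is smooth in $(s,x)$. For $s=0$,
\[
\Theta_0=d(x_1-ix_2)\wedge d(y_1+iy_2).
\]
Hence $J_0$ is the standard structure in the orthonormal complex
coordinates $(x_1-ix_2,\,y_1+iy_2)$. In these coordinates, $\rho$ and
$J_s$ satisfy the assumptions of Section~\ref{sec:pert}.

A $(2,0)$-form vanishes on complex lines. So if $u$ is a
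$J_s$-holomorphic immersion, then $u^*\omega_0=0$ and
$u^*\beta_s=0$. By~\eqref{eq:omega} and~\eqref{eq:Omega}, $\Psi_u$ is
then a special Lagrangian immersion.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R$ so large that Theorem~\ref{thm:curve} applies to $s=R^{-2}$.
Let $u:\Sigma\to B$ be either of the curves that it provides, and set
\[
F=(mR^2+1)^{-1/2}\,\Psi_u:\T^m\times\Sigma\to\C^n.
\]
By Construction~\ref{constr:reduce}, $F$ is a special Lagrangian
immersion, and it is injective if $u$ is. By~\eqref{eq:norm},
\[
|F|^2=\frac{mR^2+\rho\circ u}{mR^2+1}.
\]
So $F$ takes values in $\mathbb{B}$, and it is proper because $u$ is
proper and $\T^m$ is compact.

On the compact set $\T^m\times\overline B$, the metric induced by
$\Psi$ is comparable to the product metric. Hence the metric induced
by $F$ is comparable to the product of the flat metric on $\T^m$ and
the complete metric induced by $u$. Thus $F$ is complete.

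The embedded curve gives (1) and the immersed one gives (2). The last
assertion of (2) follows by composing $F$ with the covering
$\R^n\to\T^m\times\R^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
The complex case is Globevnik's theorem~\cite{Glob}: for $1\le k<N$
the unit ball of $\C^N$ contains a complete, closed, $k$-dimensional
complex submanifold. The special Lagrangian case is
Theorem~\ref{thm:main}. For the remaining cases we use the standard
inclusions between the geometries~\cite{HL}. In $\R^7=\R\oplus\C^3$, a
special Lagrangian $3$-fold of $\{0\}\times\C^3$ is associative, and a
complex surface of $\{0\}\times\C^3$ is coassociative. In $\R^8=\C^4$,
a special Lagrangian $4$-fold is Cayley. The unit ball of $\C^3$ is a
closed subset of the open unit ball of $\R^7$, so properness is
preserved.
\end{proof}

\end{document}
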